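# Conformal Inference for Panel Counterfactuals under Selection on Unobservables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite-sample inference for one treated unit compares that unit either with the controls or with its own past. These comparisons fail when the unit and the date are selected for reasons related to the outcome, however large the panel. We construct a randomized conformal procedure that tolerates both kinds of selection. For arbitrary untreated outcomes on $N$ units and $T$ dates, and unknown assignment probabilities, its miscoverage differs from the nominal $\alpha$ by at most $\kappa\sqrt{\alpha(1-\alpha)}\,(N^{-1/2}+T^{-1/2})$. Here $\kappa$ is a normalized nuclear norm of the unit-by-date interaction in those probabilities. For a given unit and date, coverage is exact if the units are exchangeable. It is also exact if the scores are stationary, with no mixing condition. The procedure estimates neither factors nor propensities and has no tuning parameter. When prediction errors follow a latent factor model, its confidence limits converge to those of an oracle that knows the factors. In a Gaussian factor model, protection against hidden bias of any fixed size in both the unit and the date costs power of order $\min(N,T)^{-1/2}$, and we prove that no test does better.

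## 1. Introduction

Synthetic control (Abadie, Diamond and Hainmueller, 2010), factor-model imputation (Xu, 2017) and synthetic difference-in-differences (Arkhangelsky et al., 2021) were built for studies in which treatment is not random. They adjust for unobserved traits that influence both adoption and outcomes. Yet the exact inference that accompanies them assumes that such selection is absent along one axis of the panel.

One class of methods treats the date as typical. Chernozhukov, Wüthrich and Zhu (2021) rank the treated unit's residual among its residuals at other dates, which is exact when dates are exchangeable. A second class treats the unit as typical. It includes the placebo test and the unit-level conformal sets of Liu and Xu (2026), which allow nonstationary outcomes but need exchangeable prediction errors. Different factor loadings can break this condition (Hahn and Shi, 2017). Liu and Xu report coverage near 0.2 for synthetic control when the treated unit loads heavily on a drifting factor.

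Combining the two classes does not solve the problem. Suppose a quarter of the units are volatile during a quarter of the dates, and all other prediction errors are negligible. Suppose also that the policy is adopted by a volatile unit at a volatile date. In a large panel, a 10 percent rank test across units rejects the top 40 percent of the volatile cells, and a rank test across dates rejects the same cells. Even the union of the two 90 percent confidence sets covers only 60 percent of the time.

In this article, we design the rejection decisions for all unit-date cells jointly. The resulting matrix has constant row sums, constant column sums, and a small spectral norm once centered. It is then nearly uncorrelated with every low-rank pattern of selection, so the pattern never has to be learned. The matrix must be built one date at a time, because untreated outcomes are missing after adoption, and it must still reject where prediction errors are large. We prove three results.

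1. **Coverage** (Theorem 1 and Corollary 1). For every panel of outcomes, the coverage error is at most a measure of selection times $N^{-1/2}+T^{-1/2}$. It is zero if either axis is free of selection. In the example, miscoverage is at most $0.1+0.9(N^{-1/2}+T^{-1/2})$.
2. **Efficiency** (Theorem 2). Under a linear or nonlinear factor model, the confidence limits converge to the conditional quantiles given all latent variables.
3. **Optimality** (Theorem 3). The power given up for this robustness has order $\min(N,T)^{-1/2}$, which is the best possible. If timing is unrestricted, every valid test loses a fixed amount of power.

**Table 1. Finite-sample inference with one treated unit**

| Approach | Exact when | Coverage error when both unit and date are selected |
|---|---|---|
| Across dates | residuals are exchangeable over time | need not vanish |
| Across units | scores are exchangeable across units | need not vanish |
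| This article | score paths are exchangeable across units, or scores are stationary | at most $\kappa\sqrt{\alpha(1-\alpha)}(N^{-1/2}+T^{-1/2})$ |

Section 2 gives the procedure and its coverage, and Section 3 studies its efficiency. Section 4 discusses related work, Section 5 gives extensions, and Section 6 offers recommendations. Formal statements and complete proofs are in the Supplementary Materials (SM).

## 2. Balanced Conformal Inference

### 2.1 The assignment and the scores

There are $N$ units and $T$ candidate adoption dates, possibly preceded by further history. Unit $I$ adopts at date $A$. The target is $\tau=Y_{IA}-Y_{IA}(0)$, where $Y_{it}(0)$ denotes an untreated outcome. We assume no anticipation and no spillovers. The window $1,\dots,T$ is fixed in advance, and dates after $A$ need not be observed.

Let $\mathcal G$ contain the entire untreated panel and any latent variables. The *design* is the unknown matrix
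$$\Pi_{it}=\Pr(I=i,\ A=t\mid\mathcal G).$$
It may depend on the outcomes. Write $\Pi^\circ$ for $\Pi$ with its row and column means removed, and $\|\cdot\|_*$ for the sum of singular values. We measure selection by
$$\kappa=\sqrt{NT}\,\|\Pi^\circ\|_*.$$
If the unit and the date are drawn independently given $\mathcal G$, with probabilities $p$ and $q$, then
$$\kappa=\chi_p\chi_q,\qquad \chi_p^2=\frac1N\sum_i(Np_i-1)^2,\qquad \chi_q^2=\frac1T\sum_t(Tq_t-1)^2.$$
More generally, if $\Pi$ has rank $r$ and entries at most $\Gamma/(NT)$, then $\kappa\le\sqrt{r(\Gamma-1)}$. Neither expression grows with the panel.

The *score vector* $s_t\in\mathbb R^N$ is any measurable function of covariates and the untreated outcomes through date $t$. For example, $s_{it}$ may be the absolute error of a synthetic control prediction for unit $i$.

### 2.2 The recursion

Fix $\alpha\in(0,1/2]$ and put
$$\sigma=\sqrt{\alpha(1-\alpha)},\qquad \eta=\sigma(\sqrt N+\sqrt T),\qquad \varepsilon=\frac{\eta}{\sqrt{NT}}=\sigma\Big(\frac1{\sqrt N}+\frac1{\sqrt T}\Big).$$
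At each date we compute $\phi_t\in[0,1]^N$. Its entry $\phi_{it}$ is the probability with which we would reject the true counterfactual had unit $i$ adopted at $t$.

Each unit has a total rejection budget of $\alpha T$. The vector $a_t$ holds the unspent budgets divided by the number of remaining dates, $m_t=T-t+1$. The $N\times N$ matrix $S_{t-1}$ records which groups of units have been rejected together. Start from $a_1=\alpha\mathbf 1$ and $S_0=0$, and define
$$b_t=\sigma^2(\sqrt N+\sqrt T)\big(\sqrt N+t/\sqrt T\big),\qquad B_t=(b_t\mathrm I-S_{t-1})^{-1},$$
$$g_t=\operatorname{tr}(b_{t-1}\mathrm I-S_{t-1})^{-1}-\operatorname{tr}B_t,\qquad W_t=B_t+B_t^2/g_t .$$
For $t<T$, let $K_t$ be the set of $\phi\in[0,1]^N$ such that, with $d=\phi-a_t$,
$$\mathbf 1^\top\phi=\alpha N,\qquad a_t-\frac{d}{m_t-1}\in[0,1]^N,\qquad \frac{m_t}{m_t-1}\,d^\top W_td\le1. \tag{1}$$
Let $K_T=\{a_T\}$. We choose
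$$\phi_t=\arg\max_{\phi\in K_t}\ s_t^\top\phi, \tag{2}$$
breaking ties by the smallest Euclidean norm. With $d_t=\phi_t-a_t$, we then update, for $t<T$,
$$a_{t+1}=a_t-\frac{d_t}{m_t-1},\qquad S_t=S_{t-1}+\frac{m_t}{m_t-1}\,d_td_t^\top .$$

With only the first constraint in (1), the rule rejects the $\alpha N$ largest scores, as unit-level conformal inference does. The second constraint keeps each unit's budget attainable. The third limits how often any group of units is rejected together. Problem (2) is a second-order cone program. Its solution is unchanged when all scores at a date are shifted by a constant or multiplied by a positive number.

The analyst runs the recursion on observed data up to date $A-1$. At date $A$, she fills in a candidate $y$ for $Y_{IA}(0)$, computes the scores, and solves (2) to obtain $\phi_{IA}(y)$. With an independent uniform draw $U$, the confidence set is
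$$\widehat C=\{c:\ \phi_{IA}(Y_{IA}-c)\le U\}.$$

### 2.3 Coverage

For every untreated panel, the matrix $\Phi=(\phi_1,\dots,\phi_T)$ has row sums $\alpha T$ and column sums $\alpha N$, and $\|\Phi-\alpha\mathbf 1\mathbf 1^\top\|_{\rm op}\le\eta$. It follows that
$$\big|\Pr(\tau\notin\widehat C\mid\mathcal G)-\alpha\big|\le\kappa\,\varepsilon \tag{3}$$
for every design (SM Theorem 1). No outcome model, moment condition or restriction on dependence is used. To guarantee coverage $1-\gamma$ whenever $\kappa\le\bar\kappa$, it suffices to choose $\alpha$ with $\alpha+\bar\kappa\varepsilon\le\gamma$.

### 2.4 A given unit and a given date

The same procedure applies when the treated unit and date are regarded as fixed. The analyst draws $A$ uniformly from $\{1,\dots,T\}$ and starts the recursion $A-1$ dates before adoption. Three statements then hold (SM Corollary 1).

- If the units' score paths are exchangeable, coverage is exactly $1-\alpha$, whatever happens over time. Exchangeable units with a common prediction rule suffice.
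- If the scores, centered across units, are stationary, coverage is exactly $1-\alpha$, however the treated unit differs from the controls. Random-walk factors are allowed when the scores are first differences.
- Suppose an exchangeable and stationary population is observed after selection on the unit's latent type $u$ and the date's latent state $v$, with unknown likelihood ratio $w(u,v)$. If $w=g(u)h(v)$, the coverage error is at most $\varepsilon\operatorname{sd}(g)\operatorname{sd}(h)$. For an arbitrary fixed $w$, the error tends to zero as $N$ and $T$ grow.

In the third case, the treated unit's loadings and the factors at adoption are both atypical. The types and states may have any dimension.

## 3. Efficiency: Conditions and Limits

Coverage alone is easy to achieve, since one could ignore the data and reject with probability $\alpha$. We now show that the constraints in (1) cost little.

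### 3.1 Agreement with the oracle

Take the signed scores $s_{it}=Y_{it}(0)-\widehat Y_{it}$, where $\widehat Y_{it}$ is any prediction from data before $t$. Because (2) ignores date effects, these include the difference-in-differences scores. The function $\phi_{it}(y)$ is nondecreasing, so the procedure returns an upper limit for the counterfactual,
$$\widehat Q_{it}=\sup\{y:\phi_{it}(y)\le U\}.$$
A second run on the negated scores gives a lower limit. The resulting interval has miscoverage at most $2(\alpha+\kappa\varepsilon)$.

Suppose that outcomes at each date are independent across units given the past and the latent variables. An oracle who knows these variables would report the conditional $(1-\alpha)$-quantile $Q_{it}$. Let $\beta_{it}$ be the conditional probability that $Y_{it}(0)$ exceeds our limit $\widehat Q_{it}$. If $Q-\widehat Y$ consists of two-way effects plus a matrix of rank $r$, then
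$$\frac1{NT}\sum_{i,t}\mathrm E(\beta_{it}-\alpha)^2\le C\big(1+\sqrt r\,\big)\,\varepsilon \tag{4}$$
under bounded densities and second moments (SM Theorem 2). The rank is unknown and the factors may be arbitrarily weak. The left side also tends to zero under nonlinear factor models.

Under any design with entries $O(1/(NT))$, the limit at the treated cell therefore converges to the oracle's, provided the densities are bounded below near the quantile. If the outcome model holds, coverage is also asymptotically correct for such designs of any rank, as long as they do not anticipate the current shock.

### 3.2 The cost of robustness

Call a test of $\tau=0$ *$\Gamma$-valid* if its size is at most $\alpha$ for every untreated panel and every design $pq^\top$ with $p_i\le\Gamma/N$ and $q_t\le\Gamma/T$. Fix $\Gamma>1$. Suppose the outcomes are a bounded low-rank signal plus standard normal noise, and let $\pi^*$ be the power of the oracle test against a fixed positive effect. Under the uniform design,
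$$\pi^*-\big(\text{highest power of a $\Gamma$-valid test}\big)\ \asymp\ \frac1{\sqrt{\min(N,T)}} \tag{5}$$
(SM Theorem 3). Our test attains this rate, under confounded designs as well. The lower bound holds even for an analyst who knows the signal.

The case $T=1$ describes a known date about which nothing is assumed. The loss in (5) is then bounded away from zero, whatever the number of controls and the length of the earlier history. With unrestricted outcomes, some condition on timing is therefore necessary once the treated unit is not typical.

## 4. Connections to Existing Methods

**Placebo tests and sensitivity analysis.** Sensitivity analyses in the style of Rosenbaum (2002) keep a test fixed and bound its size over non-uniform assignments. Firpo and Possebom (2018) and Lei and Sudijono (2024) do so for synthetic control. For the usual rank test, hidden bias can multiply the size by $\Gamma$ at every sample size. We change the test, and the effect of hidden bias becomes an additive term that vanishes.

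**Two-way designs.** Bottmer et al. (2024) study uniformly random units and dates. The idea of evaluating an online rule at a random adoption date is due to Chen (2023), who bounds the prediction error of synthetic control. The random start in Section 2.4 is a form of online-to-batch conversion. Products of unit and time imbalances appear in the bias formulas of Arkhangelsky et al. (2021) and Imbens and Viviano (2023). Armstrong, Weidner and Zeleneev (2022) bound bias by pairing spectral and nuclear norms. These last three papers assume outcome models and give asymptotic inference.

**Conformal inference beyond exchangeability.** Gibbs, Cherian and Candès (2025) obtain coverage under classes of shifts in observed covariates. Our randomized test based on a convex program follows their dual formulation of quantile regression. Gupta et al. (2022) give online coverage on specified groups. Gui, Barber and Ma (2023) cover missing matrix entries using estimated sampling probabilities, and Ma and Chen (2019) estimate such probabilities under a nuclear-norm bound. With one treated cell, there is no sample of assignments from which to estimate them.

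Gibbs and Candès (2021) and Gui, Barber and Ma (2026) enforce long-run coverage for one series. The closest panel methods, by Lin, Trivedi and Sun (2022) and Tu and Giesecke (2026), combine cross-sectional calibration with adjustment over time. They give separate guarantees along each axis, which do not control joint selection of a unit and a date.

The matrix $W_t$ and the inequality behind Lemma 1 come from the barrier method of Batson, Spielman and Srivastava (2012). The new elements are its use to build a test with exact margins, and the proof that it leaves room for the oracle's decisions.

## 5. Extensions

### 5.1 Later horizons

For the effect $h$ dates after adoption, the treated unit's intermediate outcomes are missing. We let $s_t$ depend on the outcomes before $t$ and at $t+h$. We then run a separate recursion on each residue class of $t$ modulo $h+1$. The bound (3) holds with $\varepsilon$ replaced by $\sigma\{N^{-1/2}+\sqrt{(h+1)/T}\}$ (SM Proposition 1).

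### 5.2 Selection on lagged outcomes

Adoption may respond to a recent dip in a unit's outcome, which can give $\Pi$ a high rank. If the analyst names $k$ bounded functions of the past, the same barrier can balance each of them. Coverage then holds, at the same rate, for designs that combine these functions with unknown low-rank coefficients (SM Proposition 2).

## 6. Recommendations for Applied Researchers

First, fix the window and the score before looking at the results, and report the largest $\bar\kappa$ at which a finding survives. With one treated cell, $\kappa$ cannot be estimated.

Second, check the size of $\varepsilon$. At $\alpha=0.1$ it is about 0.12 for 39 units and 19 dates, and 0.06 for 100 of each. In small panels, the main gain is exactness along either axis.

Third, be aware of what exactness requires. The set is randomized, and it can be unbounded or empty. This happens when a unit's budget binds, as it does at the last date of the window. Rejecting when $\phi_{IA}>1-\nu$, for a fixed $\nu\le1/2$, removes the draw $U$. Miscoverage is then at most $(\alpha+\kappa\varepsilon)/(1-\nu)$, and (4) holds with an extra factor $1/\nu$ (SM Remark 1).

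Finally, the efficiency results average over cells and use signed scores. They do not promise short intervals for a unit unlike all the others. We report no simulations, and we do not treat averages over several treated units.

---

# Supplementary Materials

## A1. Setup, results and proofs

### A1.1 Notation

Write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_1$ for the sum of absolute entries, and $\circ$ for the entrywise product. For matrices, $\langle M,M'\rangle=\sum_{i,t}M_{it}M'_{it}$, and $|\langle M,M'\rangle|\le\|M\|_*\|M'\|_{\rm op}$.

The matrix $\Phi$ is the output of the recursion on the complete untreated panel, and $X=\Phi-\alpha\mathbf 1\mathbf 1^\top$. The recursion is a semialgebraic, hence measurable, function of the scores. Permuting the rows of the scores permutes the rows of $\Phi$. The draw $U$ is independent of everything else.

Unless stated otherwise, $C$ denotes a constant that depends only on $\alpha$ and is bounded on compact subsets of $(0,1/2]$. Its value may change between occurrences.

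### A1.2 Coverage

**Lemma 1 (The recursion is well defined).** *For every score sequence and every $t<T$, the set $K_t$ is compact and convex and contains $a_t$. Moreover $W_t\succ0$, $\operatorname{tr}W_t\le\sigma^{-2}$ and $S_t\prec b_t\mathrm I$.*

*Proof.* We show by induction that $a_{t+1}\in[0,1]^N$, $\mathbf 1^\top a_{t+1}=\alpha N$, $S_t\prec b_t\mathrm I$ and $\operatorname{tr}(b_t\mathrm I-S_t)^{-1}\le N/b_0$. These hold at $t=0$. Assume them at $t-1$.

Let $\delta=b_t-b_{t-1}$, and let $\lambda_j$ be the eigenvalues of $S_{t-1}$. Then
$$g_t=\sum_j\frac{\delta}{(b_{t-1}-\lambda_j)(b_t-\lambda_j)}\ge\delta\operatorname{tr}B_t^2>0 .$$
Hence $W_t\succ0$ and $\operatorname{tr}W_t\le N/b_0+1/\delta=\sigma^{-2}$. The set $K_t$ is thus compact and convex, and it contains $a_t$. The first two constraints in (1) give the claims about $a_{t+1}$.

Put $y=\{m_t/(m_t-1)\}^{1/2}d_t$. The third constraint says $y^\top B_ty+y^\top B_t^2y/g_t\le1$. So $y^\top B_ty<1$, which gives $S_t=S_{t-1}+yy^\top\prec b_t\mathrm I$. By the Sherman–Morrison formula,
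$$\operatorname{tr}(b_t\mathrm I-S_t)^{-1}=\operatorname{tr}B_t+\frac{y^\top B_t^2y}{1-y^\top B_ty}\le\operatorname{tr}B_t+g_t\le N/b_0.\qquad\square$$

**Theorem 1 (Coverage under an unknown design).** *For every score sequence,*
$$X\mathbf 1=0,\qquad \mathbf 1^\top X=0,\qquad \|X\|_{\rm op}\le\eta .$$
*For every untreated panel and every design, $|\Pr(\tau\notin\widehat C\mid\mathcal G)-\alpha|\le\kappa\varepsilon$.*

*Proof.* The column sums of $X$ vanish by construction. For $t<T$, let $c_t\in\mathbb R^T$ have entry $0$ before position $t$, entry $1$ at $t$, and entry $-1/(T-t)$ after $t$. Since $d_T=0$ and
$$\phi_t-\alpha\mathbf 1=d_t-\sum_{j<t}\frac{d_j}{T-j},$$
we have $X=\sum_{t<T}d_tc_t^\top$.

Each $c_t$ sums to zero, so $X\mathbf 1=0$. For $j<t$, the vector $c_j$ is constant on the support of $c_t$, so the two are orthogonal. Also $\|c_t\|^2=m_t/(m_t-1)$. Therefore $XX^\top=S_{T-1}\preceq b_T\mathrm I=\eta^2\mathrm I$.

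If $(I,A)=(i,t)$, the panel completed with the true candidate equals the untreated panel through date $t$. The analyst then computes exactly $\Phi_{it}$. Thus
$$\Pr(\tau\notin\widehat C\mid\mathcal G)=\langle\Pi,\Phi\rangle=\alpha+\langle\Pi^\circ,X\rangle,$$
where the last step uses the zero margins of $X$. Finally, $|\langle\Pi^\circ,X\rangle|\le\eta\|\Pi^\circ\|_*=\kappa\varepsilon$. $\square$

The two formulas for $\kappa$ in Section 2.1 follow directly. For a product design, $\Pi^\circ=(p-\mathbf 1/N)(q-\mathbf 1/T)^\top$. For a design of rank $r$, we have $\|\Pi^\circ\|_*^2\le r\|\Pi^\circ\|_F^2\le r\{\sum\Pi_{it}^2-1/(NT)\}$.

We record one consequence for later use. The update rule gives $m_ta_t=\alpha T\mathbf 1-\sum_{j<t}\phi_j$. With $X\mathbf 1=0$, this yields $m_t(a_t-\alpha\mathbf 1)=\sum_{j\ge t}(\phi_j-\alpha\mathbf 1)$. Hence
$$\|a_t-\alpha\mathbf 1\|\le\eta/\sqrt{m_t}. \tag{A1}$$

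Now let unit 1 be treated at a given date. Let $s_1,\dots,s_T$ be the untreated scores, centered across units, at the $T$ dates ending with that date. Draw $A$ uniformly and independently, and feed $s_{T-A+1},\dots,s_T$ into the first $A$ steps of the recursion. Let $\bar\alpha$ be the miscoverage of the resulting set.

**Corollary 1 (A given unit and date).**

*(a) If the rows of $(s_{it})$ are exchangeable, then $\bar\alpha=\alpha$.*

*(b) If the sequence $(s_t)$ is strictly stationary, then $\bar\alpha=\alpha$.*

*(c) Let $P$ be a law for unit types $(u_i)$, date states $(v_t)$ and scores. Suppose $P$ is invariant under permutations of the units, and $(v_t,s_t)$ is strictly stationary jointly with $(u_i)$. Let the actual law have density $w(u_1,v_T)$ with respect to $P$. For every finite decomposition $w(u,v)=\sum_jg_j(u)h_j(v)+w_0(u,v)$ with square-integrable $g_j$ and $h_j$,*
$$|\bar\alpha-\alpha|\le\varepsilon\sum_j\operatorname{sd}_P(g_j)\operatorname{sd}_P(h_j)+\mathrm E_P|w_0| .$$
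*If $w$ and the $P$-law of $(u_1,v_T)$ are held fixed, then $\bar\alpha\to\alpha$ as $\min(N,T)\to\infty$.*

*Proof.* (a) At step $A$, the $N$ rejection probabilities have equal means and sum to $\alpha N$.

(b) Let $\Phi$ come from feeding in $s_1,\dots,s_T$. Given $A=t$, stationarity implies that the analyst's rejection probability has the law of $\Phi_{1t}$. So $\bar\alpha=T^{-1}\sum_t\mathrm E\Phi_{1t}=\alpha$.

(c) The same argument, followed by exchangeability, gives
$$\bar\alpha=\frac1T\sum_t\mathrm E_P[w(u_1,v_t)\Phi_{1t}]=\alpha+\frac1{NT}\,\mathrm E_P\sum_{i,t}w(u_i,v_t)X_{it}.$$
Because $X$ has zero margins, we may subtract from each $g_j$ and $h_j$ its mean. The $j$th term of the sum is then at most $\eta$ times the product of the norms of two centered vectors. By Cauchy–Schwarz, its expectation is at most $\eta\sqrt{NT}\operatorname{sd}(g_j)\operatorname{sd}(h_j)$ in absolute value. For the remainder, use $|X_{it}|\le1$.

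The last claim holds because finite linear combinations of indicators of rectangles are dense in $L^1$. $\square$

### A1.3 Efficiency

In this subsection $Y_{it}$ denotes the untreated outcome, and $s_{it}=Y_{it}-\widehat Y_{it}$, where $\widehat Y_{it}$ depends only on data before $t$.

**Assumption 1.** *For each $t$, a $\sigma$-field $\mathcal F_t\subseteq\mathcal G$ contains the data before $t$ and possibly latent variables. Given $\mathcal F_t$, the outcomes $Y_{1t},\dots,Y_{Nt}$ are independent, with distribution functions $F_{it}$ whose densities are at most $\bar f$. Let $Q_{it}$ be an $\mathcal F_t$-measurable $(1-\alpha)$-quantile of $F_{it}$. Put $\theta=Q-\widehat Y$, and let $\tilde\theta$ be $\theta$ with each date's mean removed. For every $t$,*
$$\frac1N\sum_i\mathrm E\big[\tilde\theta_{it}^2+(Y_{it}-Q_{it})^2\big]\le M^2 .$$

Define $\beta_{it}=1-F_{it}(\widehat Q_{it})$ and
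$$R=\mathrm E\,\inf_{\Theta\in\mathbb R^{N\times T}}\Big\{\varepsilon\,\frac{\|\Theta^\circ\|_*}{\sqrt{NT}}+\frac{\|\theta-\Theta\|_1}{NT}\Big\}.$$

**Theorem 2 (Oracle efficiency).** *Under Assumption 1,*
$$D:=\frac1{NT}\sum_{i,t}\mathrm E(\beta_{it}-\alpha)^2\le2\bar f\,(R+CM\varepsilon).$$

*(a) If $\theta$ is a sum of unit effects, date effects and a matrix of rank at most $r$, then $R\le\sqrt r\,M\varepsilon$.*

*(b) Suppose $\theta_{it}=g(u_i,v_t)$, where all pairs $(u_i,v_t)$ have one fixed law and $g$ is a fixed integrable function. Then $R\to0$ as $\min(N,T)\to\infty$.*

*(c) If $\Pi_{it}\le\Gamma/(NT)$, then $\mathrm E(\beta_{IA}-\alpha)^2\le\Gamma D$. If in addition each $\Pi_{it}$ is $\mathcal F_t$-measurable, then $|\Pr(\tau\notin\widehat C)-\alpha|\le\sqrt{\Gamma D}$.*

The proof compares $\phi_t$ with the oracle's vector of decisions. That vector usually lies outside $K_t$. The next lemma shows that it lies close to $K_t$, whatever the past scores were.

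**Lemma 2 (The oracle is nearly feasible).** *Fix any scores before date $t$, and let $z$ have $N$ independent Bernoulli$(\alpha)$ coordinates. Then*
$$\mathrm E\operatorname{dist}(z,K_t)^2\le C\,(N+T)/m_t .$$

We use two published inequalities for such a vector $z$.

- If $f$ is convex and 1-Lipschitz, then $\operatorname{Var}f(z)\le1$ (Boucheron, Lugosi and Massart, 2013, Theorem 3.17).
- If $G$ is a polynomial of degree at most two in $z$, then $\mathrm EG^4\le81\alpha^{-2}(\mathrm EG^2)^2$ (O'Donnell, 2014, Theorem 10.21).

The second has the following consequence. Suppose $\mathrm EG=0$ and $G\not\equiv0$. Hölder's inequality gives $(\mathrm E|G|)^2\ge(\mathrm EG^2)^3/\mathrm EG^4$. Cauchy–Schwarz applied to the negative part gives $(\mathrm E|G|)^2/4\le\Pr(G<0)\,\mathrm EG^2$. Hence every polynomial $G$ of degree at most two satisfies
$$\Pr(G\le\mathrm EG)\ge c_0:=\alpha^2/324. \tag{A2}$$

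*Proof of Lemma 2.* Drop the index $t$, and put $\omega=\{(N+T)/m\}^{1/2}\ge1$. By (A1), $\|a-\alpha\mathbf 1\|\le\omega$. Since $a\in K$, the distance is always at most $\sqrt N$. If $m<1/\alpha$, then $\sqrt N\le\omega/\sqrt\alpha$ and we are done. Assume $m\ge1/\alpha$, so that $m\ge2$.

*Step 1: a box of feasible moves.* Define
$$\rho_i=\Big(1-\frac1m\Big)\min\Big\{1,\frac{a_i}{\alpha},\frac{1-a_i}{1-\alpha}\Big\},\qquad \mathcal B=\prod_i\big[-\alpha\rho_i,\,(1-\alpha)\rho_i\big].$$
Since $1-\rho_i\le1/m+|a_i-\alpha|/\alpha$, we have
$$\|\mathbf 1-\rho\|\le2\omega/\alpha. \tag{A3}$$
If $\sum_i\rho_i<N/2$, then (A3) gives $\sqrt N\le4\omega/\alpha$ and we are done again. Assume $\sum_i\rho_i\ge N/2$.

Every $d\in\mathcal B$ has $a+d\in[0,1]^N$. Because $m-1\ge(1-\alpha)/\alpha\ge1$, we also have $-d/(m-1)\in\mathcal B$. So the second constraint in (1) holds on $\mathcal B$.

Let $J=\mathrm I-\mathbf 1\mathbf 1^\top/N$, $V=\frac m{m-1}JWJ$ and $\|d\|_V=(d^\top Vd)^{1/2}$. Then $V\mathbf 1=0$, and Lemma 1 gives $\operatorname{tr}V\le\frac m{m-1}\sigma^{-2}$. We have shown that $a+d\in K$ whenever
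$$d\in\mathcal B,\qquad \mathbf 1^\top d=0,\qquad \|d\|_V\le1. \tag{A4}$$

*Step 2: an event of constant probability.* Let $d^0=\rho\circ(z-\alpha\mathbf 1)$, which lies in $\mathcal B$. By (A1) and (A3), $\|z-(a+d^0)\|\le C\omega$. Moreover,
$$\mathrm E\|d^0\|_V^2=\sigma^2\sum_i\rho_i^2V_{ii}\le1,\qquad \mathrm E(\mathbf 1^\top d^0)^2\le N/4 .$$
By (A2) and Chebyshev's inequality, the event
$$\mathcal E=\big\{\|d^0\|_V\le1,\ \ |\mathbf 1^\top d^0|\le\sqrt{N/c_0}\big\}$$
has probability at least $c_0/2$.

*Step 3: repairing the sum on $\mathcal E$.* Let $x=-\alpha\rho$ if $\mathbf 1^\top d^0\ge0$, and $x=(1-\alpha)\rho$ otherwise. Then $x\in\mathcal B$ and $|\mathbf 1^\top x|\ge\alpha N/2$. Take
$$\lambda=\frac{|\mathbf 1^\top d^0|}{|\mathbf 1^\top d^0|+|\mathbf 1^\top x|}\le\frac C{\sqrt N},\qquad d^1=(1-\lambda)d^0+\lambda x .$$
The vector $d^1$ lies in $\mathcal B$ and sums to zero. Since $V\mathbf 1=0$, (A3) gives $\|x\|_V\le\|\rho-\mathbf 1\|_V\le C\omega$. Also $\|d^1\|_V\le1+\lambda\|x\|_V$.

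Thus $d^2=d^1/(1+\lambda\|x\|_V)$ satisfies (A4). The box $\mathcal B$ contains the origin and has diameter at most $\sqrt N$, so
$$\|d^2-d^0\|\le\lambda\sqrt N\,(1+\|x\|_V)\le C\omega .$$
Hence $\operatorname{dist}(z,K)\le C\omega$ on $\mathcal E$.

*Step 4: from the event to the mean.* The distance to $K$ is convex and 1-Lipschitz, so its variance is at most 1. It is at most $C\omega$ with probability at least $c_0/2$. By Chebyshev's inequality, its mean is at most $C\omega+\sqrt{2/c_0}$. Its second moment is therefore at most $C\omega^2$. $\square$

*Proof of Theorem 2.* Let $z_{it}=1\{Y_{it}>Q_{it}\}$. Given $\mathcal F_t$, the set $K_t$ is fixed and $z_t$ has independent Bernoulli$(\alpha)$ coordinates.

*Step 1: the decisions agree on average.* Put $\tilde s=\tilde\theta+(Y-Q)$. It differs from $s$ by a constant at each date, so $\phi_t$ also maximizes $\tilde s_t^\top\phi$ over $K_t$. The entries of $Y-Q$ and $z-\Phi$ never have opposite signs. Therefore
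$$\sum_{i,t}|Y_{it}-Q_{it}|\,|z_{it}-\Phi_{it}|=\langle\tilde s,z-\Phi\rangle+\langle\tilde\theta,X\rangle-\langle\tilde\theta,z-\alpha\mathbf 1\mathbf 1^\top\rangle .$$
The last term has mean zero.

By Theorem 1, the middle term equals $\langle\theta,X\rangle$. For every $\Theta$, this is at most $\eta\|\Theta^\circ\|_*+\|\theta-\Theta\|_1$. Its mean is thus at most $NT\,R$.

For the first term, compare $\phi_t$ with the point of $K_t$ nearest to $z_t$. Optimality of $\phi_t$ gives
$$\tilde s_t^\top(z_t-\phi_t)\le\|\tilde s_t\|\operatorname{dist}(z_t,K_t).$$
We have $\mathrm E\|\tilde s_t\|^2\le2NM^2$ and $\sum_tm_t^{-1/2}\le2\sqrt T$. By Cauchy–Schwarz and Lemma 2, the first term has mean at most $CM\sqrt{NT(N+T)}$. Altogether,
$$\frac1{NT}\sum_{i,t}\mathrm E\,|Y_{it}-Q_{it}|\,|z_{it}-\Phi_{it}|\le R+CM\varepsilon. \tag{A5}$$

*Step 2: from decisions to confidence limits.* Let $\phi$ and $\phi'$ solve (2) at candidates $y<y'$ for cell $(i,t)$. The two score vectors differ only in coordinate $i$. Adding the two optimality inequalities gives $(y'-y)(\phi'_i-\phi_i)\ge0$. So $\phi_{it}(y)$ is nondecreasing.

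The limit $\widehat Q_{it}$ depends only on $\mathcal F_t$, the other units' outcomes at $t$, and $U$. Given these, $Y_{it}$ has the continuous law $F_{it}$. Hence $1\{U<\Phi_{it}\}=1\{Y_{it}>\widehat Q_{it}\}$ almost surely. Also, $|z_{it}-\Phi_{it}|$ is the average over $U$ of $|z_{it}-1\{U<\Phi_{it}\}|$. It follows that
$$\mathrm E\,|Y_{it}-Q_{it}|\,|z_{it}-\Phi_{it}|=\mathrm E\int_{Q_{it}\wedge\widehat Q_{it}}^{Q_{it}\vee\widehat Q_{it}}|y-Q_{it}|\,dF_{it}(y)\ge\frac{\mathrm E(\beta_{it}-\alpha)^2}{2\bar f}.$$
The inequality uses $|y-Q_{it}|\ge|F_{it}(y)-F_{it}(Q_{it})|/\bar f$. Together with (A5), this proves the main bound.

*Step 3: the special cases.* For (a), take $\Theta=\theta$ and use $\|\theta^\circ\|_*\le\sqrt r\,\|\tilde\theta\|_F$.

For (b), approximate $g$ in $L^1$ by a fixed finite combination of indicators of rectangles. The corresponding matrix $\Theta$ has nuclear norm $O(\sqrt{NT})$. So $\limsup R$ is at most the approximation error, which can be made arbitrarily small.

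For (c), the first claim is immediate. If $\Pi_{it}$ is $\mathcal F_t$-measurable, then $\mathrm E[\Pi_{it}\Phi_{it}]=\mathrm E[\Pi_{it}\beta_{it}]$. The miscoverage thus equals $\mathrm E\beta_{IA}$, and Jensen's inequality completes the proof. $\square$

**Remark 1 (Removing the draw $U$).** By Markov's inequality, $\Pr(\Phi_{IA}>1-\nu)\le(\alpha+\kappa\varepsilon)/(1-\nu)$. Since $\beta_{it}$ is monotone in $U$, its squared error at $U=1-\nu$ is at most $1/\nu$ times its average over $U$, for $\nu\le1/2$.

### A1.4 The optimal rate

Let $Y_{it}(0)=\mu_{it}+e_{it}$, with a fixed signal $\mu$, independent standard normal errors, and any fixed history before date 1. Fix $\Delta>0$ and $\Gamma>1$, and put $n=\min(N,T)$. With $\mathsf N$ the standard normal distribution function, define
$$H(\beta)=1-\mathsf N\big(\mathsf N^{-1}(1-\beta)-\Delta\big).$$
The oracle's power against $\tau=\Delta$ is $\pi^*=H(\alpha)$. A competing test may be randomized and may depend on $\mu$. It may use every observed outcome except the treated unit's outcomes after $A$.

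**Theorem 3 (The cost of robustness).**

*(a) There is $c=c(\alpha,\Delta,\Gamma)>0$ such that, for all $N$, $T$ and $\mu$, every $\Gamma$-valid test has power at most $\pi^*-c/\sqrt n$ under the uniform design.*

*(b) Suppose $\alpha'=\alpha-(\Gamma-1)\varepsilon\ge\alpha/2$. Run the recursion at level $\alpha'$ with scores $s_{it}=Y_{it}(0)$, and reject when $0\notin\widehat C$. This test is $\Gamma$-valid. Suppose also that $\mu$ has rank at most $r$ and entries bounded by $\bar\mu$. Under every nonrandom design $pq^\top$ with $p_i\le\Gamma/N$ and $q_t\le\Gamma/T$, the test has power at least $\pi^*-C'/\sqrt n$, where $C'=C'(\alpha,\Delta,\Gamma,r,\bar\mu)$.*

*Proof of (a).* Fix the untreated panel. Let $\psi_{it}$ be the test's rejection probability when $(i,t)$ is treated and $\tau=0$, and put $Z=\psi-\alpha\mathbf 1\mathbf 1^\top$. Let $\delta=(\Gamma-1)/(\Gamma+1)$.

For sign vectors $\xi$ and $\zeta$, the probabilities $p\propto\mathbf 1+\delta\xi$ and $q\propto\mathbf 1+\delta\zeta$ are allowed. Validity therefore gives $(\mathbf 1+\delta\xi)^\top Z(\mathbf 1+\delta\zeta)\le0$. Averaging this with the same inequality for $(-\xi,-\zeta)$ yields
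$$\mathbf 1^\top Z\mathbf 1\le-\delta^2\max_{\xi,\zeta}\xi^\top Z\zeta .$$

For uniformly random signs $\zeta$, the fourth moment of $x^\top\zeta$ is at most $3\|x\|^4$. Hölder's inequality then gives $\mathrm E|x^\top\zeta|\ge\|x\|/\sqrt3\ge\|x\|_1/\sqrt{3T}$. Apply this to each row of $Z$, choosing $\xi_i$ as the sign of $(Z\zeta)_i$. The maximum is then at least $\|Z\|_1/\sqrt{3T}$. By symmetry, it is at least $\|Z\|_1/\sqrt{3n}$. Writing $\operatorname{avg}$ for the average over cells, we obtain
$$\alpha-\operatorname{avg}\psi_{it}\ge\frac{\delta^2}{\sqrt{3n}}\operatorname{avg}|\psi_{it}-\alpha|. \tag{A6}$$

Now let the panel be Gaussian. Put $L_{it}=\exp(\Delta e_{it}-\Delta^2/2)$ and $z_{it}=1\{e_{it}>\mathsf N^{-1}(1-\alpha)\}$. Let $\ell$ be the value of $L_{it}$ at this threshold. The test's power is $\operatorname{avg}\mathrm E[\psi_{it}L_{it}]$, and $\pi^*=\mathrm E[z_{it}L_{it}]$. Since $z_{it}-\psi_{it}$ and $L_{it}-\ell$ never have opposite signs, the loss of power equals
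$$\operatorname{avg}\mathrm E\big[|z_{it}-\psi_{it}|\,|L_{it}-\ell|\big]+\ell\,\big(\alpha-\operatorname{avg}\mathrm E\psi_{it}\big).$$
Insert (A6) and use $|z_{it}-\psi_{it}|+|\psi_{it}-\alpha|\ge|z_{it}-\alpha|\ge\alpha$. The loss is at least
$$\alpha\,\mathrm E\min\Big\{|L_{11}-\ell|,\ \frac{\ell\delta^2}{\sqrt{3n}}\Big\}\ge\frac{\alpha}{\sqrt n}\,\mathrm E\min\Big\{|L_{11}-\ell|,\ \frac{\ell\delta^2}{\sqrt3}\Big\}.$$
The last expectation is positive and depends only on $(\alpha,\Delta,\Gamma)$. $\square$

*Proof of (b).* The allowed designs have $\chi_p^2,\chi_q^2\le\Gamma-1$, so $\kappa\le\Gamma-1$. The constant $\varepsilon$ is no larger at level $\alpha'$ than at level $\alpha$. Theorem 1 thus gives $\Gamma$-validity.

Assumption 1 holds with $\mathcal F_t$ the past, $\widehat Y=0$, and $M$ bounded in terms of $\bar\mu$ and $\alpha$. Given the assignment, $U$ and the other outcomes, the test rejects with probability $H(\beta_{IA})$. The function $H$ is bounded on $[0,1]$ and smooth on $(0,1)$. So, uniformly in $\beta\in[0,1]$ and $\alpha'\in[\alpha/2,\alpha]$,
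$$H(\beta)\ge H(\alpha')+H'(\alpha')(\beta-\alpha')-C'(\beta-\alpha')^2 .$$
The design is nonrandom, so $\mathrm E\beta_{IA}$ is the miscoverage. Theorem 1 gives $|\mathrm E\beta_{IA}-\alpha'|\le(\Gamma-1)\varepsilon$. Theorem 2(a) and (c), with $\Gamma^2$ in place of $\Gamma$, give $\mathrm E(\beta_{IA}-\alpha')^2\le C'\varepsilon$. Finally, $H(\alpha')\ge H(\alpha)-C'\varepsilon$ and $\varepsilon\le1/\sqrt n$. $\square$

### A1.5 Extensions

**Proposition 1 (Horizon $h$).** *Let $h+1$ divide $T$, and let $s_t$ depend only on outcomes before $t$ and at $t+h$. Run the recursion separately on each residue class modulo $h+1$, with $T/(h+1)$ in place of $T$. The resulting set for $Y_{I,A+h}-Y_{I,A+h}(0)$ satisfies (3) with $\varepsilon$ replaced by $\sigma\{N^{-1/2}+\sqrt{(h+1)/T}\}$.*

*Proof.* The earlier scores in the class of $A$ use outcomes only through date $A-1$, so they are observed. The score at $A$ needs a single candidate. Up to the order of its columns, $X$ consists of $h+1$ blocks. Each has zero margins and norm at most $\sigma\{\sqrt N+\sqrt{T/(h+1)}\}$. Hence $X$ has zero margins and $\|X\|_{\rm op}\le\sigma\{\sqrt{(h+1)N}+\sqrt T\}$. The last paragraph of the proof of Theorem 1 now applies. $\square$

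For selection on lagged outcomes, let $x^1_{it},\dots,x^k_{it}$ be functions of the data before $t$ with $\sum_{j\ge1}(x^j_{it})^2\le1$, and put $x^0_{it}=1$. Define the linear map
$$D_td=2^{-1/2}\big(x^0_t\circ d,\dots,x^k_t\circ d\big)\in\mathbb R^{(k+1)N}.$$
Form $b_t$, $S_t$ and $W_t$ in dimension $(k+1)N$. Update $S_t$ with $D_td_t$ in place of $d_t$, and use $D_t^\top W_tD_t$ in the third constraint of (1).

**Proposition 2 (Selection on lagged outcomes).** *For this recursion, $X$ has zero margins. If $\Pi=\sum_{j=0}^kx^j\circ\Theta^j$ and $\Pi_{it}\le\Gamma/(NT)$, then*
$$\big|\Pr(\tau\notin\widehat C\mid\mathcal G)-\alpha\big|\le\sqrt2\,\sigma\Big(\frac1{\sqrt N}+\sqrt{\frac{k+1}T}\Big)\Big(\sqrt{NT}\sum_j\|\Theta^j\|_*+2\Gamma\Big).$$
*The main bound of Theorem 2 holds with its right side multiplied by a constant that depends only on $k$.*

*Proof.* The margins are handled as in Theorem 1. Put $\eta_k=\sigma\{\sqrt{(k+1)N}+\sqrt T\}$. Lemma 1, applied in the larger dimension, gives $S_{T-1}\preceq\eta_k^2\mathrm I$.

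The $j$th diagonal block of $S_{T-1}$ shows that the matrix with columns $x_t^j\circ d_t$ has norm at most $\sqrt2\,\eta_k$. The block $j=0$ equals $XX^\top/2$, so $\|X\|_{\rm op}\le\sqrt2\,\eta_k$. Thus (A1) holds with $\sqrt2\,\eta_k$ in place of $\eta$.

Column $t$ of $X$ is $d_t+(a_t-\alpha\mathbf 1)$, and column $t$ of $\Pi$ has norm at most $\Gamma/(T\sqrt N)$. Therefore
$$|\langle\Pi,X\rangle|\le\sqrt2\,\eta_k\sum_j\|\Theta^j\|_*+\frac{\Gamma}{T\sqrt N}\sum_t\frac{\sqrt2\,\eta_k}{\sqrt{m_t}},$$
which gives the stated bound.

Finally, $\|D_t\|_{\rm op}\le1$ implies $\operatorname{tr}(D_t^\top W_tD_t)\le\sigma^{-2}$. The proofs of Lemma 2 and Theorem 2 use the barrier only through this trace bound, (A1) and the bound on $\|X\|_{\rm op}$. The last two change by a factor of at most $\sqrt{2(k+1)}$. $\square$
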